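\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathsf H}
\newcommand{\TT}{\mathsf T}
\newcommand{\hh}{\mathsf h}
\newcommand{\rx}{\mathsf x}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\fe}{\mathfrak e}
\newcommand{\Gf}{G^{\rm far}}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\dd}{{\rm d}}
\newcommand{\argmax}{\operatornamewithlimits{argmax}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Strong approximation of the conditioned KPZ fixed point]{A strong approximation of the KPZ fixed point with a large height at one location, for all initial conditions}
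\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy

\begin{abstract}
We study the KPZ fixed point $\HH$ given $\HH(0,1)=L$, as $L\to\infty$, for every deterministic initial condition under which $\HH(0,1)$ is finite. We couple the conditioned field with two independent Brownian bridges so that an explicit functional of the bridges approximates $\HH$ throughout space-time. The error is of order $\log^4L$, against fluctuations of order $L^{1/4}$, and it cannot be made bounded. The initial condition enters only through its Hopf--Lax evolution and the starting point of the geodesic, whose asymptotic law we determine together with the exact upper tail of $\HH(0,1)$. This extends the finite-dimensional limit theorem of Liu and Wang for step and flat initial conditions, and proves their three conjectures on the directed landscape.
\end{abstract}

\maketitle

\section{Introduction and main results}
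\subsection{The model and main results}

The KPZ fixed point, constructed in \cite{MQR}, is the Markov evolution of height profiles that is expected to govern all models in the Kardar--Parisi--Zhang class. It can be driven by the directed landscape $\cL$ of \cite{DOV}. Started from $h$, it is given by
\[
\HH(x,t)=\sup_{y\in\R}\{h(y)+\cL(y,0;x,t)\},
\]
see \cite{NQR}. This paper describes $\HH$ when the single value $G:=\HH(0,1)$ is very large. By scaling, the choice of time $1$ is no restriction.

Liu and Wang \cite{LW} treated the step initial condition ($h(0)=0$ and $h=-\infty$ elsewhere) and the flat one ($h\equiv0$). Put
\[
\overline\HH{}_L^{\,y}(\rx,\tau):=\frac{\HH\big((1-\tau)y+\frac{\rx}{\sqrt2L^{1/4}},\tau\big)-\tau L}{\sqrt2L^{1/4}}.
\]
They proved that, given $G=L$, the finite-dimensional distributions of $\overline\HH{}_L^{\,0}$ on $\R\times(0,1)$ converge to those of
\begin{equation}\label{eq:LW}
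\min\{\BB_1(\tau)+\rx-(1-\tau)\zeta,\ \BB_2(\tau)-\rx+(1-\tau)\zeta\}.
\end{equation}
Here $\BB_1,\BB_2$ are independent standard Brownian bridges. In the step case $\zeta=0$, and in the flat case $\zeta$ is an independent centered Gaussian variable of variance $1/2$. They left open the tightness, the fluctuations away from the segment $\{0\}\times(0,1)$, and three conjectures about geodesics.

We call $h:\R\to[-\infty,\infty)$ \emph{admissible} if it is upper semicontinuous, not identically $-\infty$, and $G<\infty$ almost surely. Then $g(y):=h(y)-y^2$ tends to $-\infty$ as $|y|\to\infty$ (Lemma \ref{lem:tail}), and we always add a constant to $h$ so that $\max g=0$. Fix $\kappa\in[0,1]$ such that $h(y)-\kappa y^2$ is bounded above. The value $\kappa=1$ is always allowed, and $\kappa=0$ is allowed for step and flat data. Write
\[
\hh_t(x):=\sup_{y}\{h(y)-(x-y)^2/t\}
\]
for the Hopf--Lax evolution of $h$. We work under
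\[
\PP_L:=\PP(\,\cdot\mid G\in I),
\]
where $I$ is either $(L,\infty)$ or a \emph{window}, meaning any nonempty open subinterval of $(L-1/L,L+1/L)$. All estimates are uniform in $I$.

Let $\pi:[0,1]\to\R$ be the geodesic from the initial condition to $(0,1)$. That is, $\pi$ is a geodesic of $\cL$ ending at $(0,1)$ whose starting point $Y:=\pi(0)$ satisfies $G=h(Y)+\cL(Y,0;0,1)$. We shall see that it exists and is unique outside an event of $\PP_L$-probability $e^{-c\sqrt L}$, on which we put $\pi\equiv0$. Its height is $w(t):=\HH(\pi(t),t)$, with $w(0)=h(Y)$.

Given $Y$ and two bridges, set $z=x-(1-t)Y$ and $v=t-|z|/\sqrt L$, and define
\begin{equation}\label{eq:T}
\TT(x,t):=\begin{cases}
-\infty,&v<0,\\
tL+2Yz+\min\big\{\sqrt2L^{1/4}\BB_1(v)+2\sqrt Lz,\ \sqrt2L^{1/4}\BB_2(v)-2\sqrt Lz\big\},&0\le v\le1,\\
L-x^2/(t-1),&v>1.
\end{cases}
\end{equation}

\begin{Thm}\label{thm:main}
Let $h$ be admissible and $t_*\ge1$. There are $c,C>0$ with the following property. For all large $L$, an extension of the probability space with measure $\PP_L$ carries standard Brownian bridges $\BB_1,\BB_2$ such that $\BB_1,\BB_2,Y$ are independent and, with probability at least $1-e^{-c\log^2L}$:

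\textup{(a)} for all $x\in\R$ and $0<t\le t_*$ with $\kappa t<1$,
\[
\big|\HH(x,t)-\max\{\hh_t(x),\TT(x,t)\}\big|\le C\log^4\frac{L+|x|}{1-\kappa t};
\]

\textup{(b)} for all $t\in[0,1]$,
\[
\Big|2L^{1/4}\big(\pi(t)-(1-t)Y\big)-\frac{\BB_2(t)-\BB_1(t)}{\sqrt2}\Big|+\Big|\frac{w(t)-tL}{L^{1/4}}-\frac{\BB_1(t)+\BB_2(t)}{\sqrt2}\Big|\le\frac{C\log^4L}{L^{1/4}}.
\]
\end{Thm}

It remains to describe $Y$. Let $\Sigma:=\{g\ge-1\}$, a compact set. Let $W(y):=\sqrt2B(y)-2\sqrt L|y|$, where $B$ is a two-sided standard Brownian motion, and define a finite measure by
\[
\nu_L(A):=\EE\Big[\exp\Big(2\sqrt L\max_\Sigma(g+W)\Big);\ \argmax_\Sigma(g+W)\in A\Big].
\]

\begin{Thm}\label{thm:start}
Let $h$ be admissible and let $\chi$ have the GUE Tracy--Widom law. As $L\to\infty$,
\[
\PP(G\in I)\sim\nu_L(\R)\,\PP(\chi\in I),
\]
and the total variation distance between $\nu_L/\nu_L(\R)$ and the law of $Y$ under $\PP_L$ tends to zero.
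\end{Thm}

\begin{Cor}\label{cor:LW}
The following limits hold in law under $\PP_L$, for locally uniform convergence on $\R\times(0,1)$, and on $\R\times(0,1]$ if $\kappa<1$.

\textup{(a)} For every admissible $h$, the field $\overline\HH{}_L^{\,Y}$ converges to \eqref{eq:LW} with $\zeta=0$.

\textup{(b)} Suppose that $g$ has a unique maximizer $y_0$ and that $g(y)/(y-y_0)^2\to-\alpha_\pm$ as $y\to y_0\pm$, where $\alpha_\pm\in(0,\infty]$ are not both infinite. Then $\overline\HH{}_L^{\,y_0}$ converges to \eqref{eq:LW}, where $\zeta$ is independent of the bridges and has density proportional to $e^{-\alpha_\pm r^2}$ on $\{\pm r>0\}$.
\end{Cor}

For step data $Y=0$, and for flat data $\alpha_\pm=1$. So both cases of \cite[Theorem 1.1]{LW} follow, now with tightness. Half-flat data give a half-normal $\zeta$.

\begin{Rem}
Formula \eqref{eq:T} explains the minimum of two bridges, for which \cite{LW} asked. Take $Y=0$. A geodesic to a point in the cone $|x|\le t\sqrt L$, $t\le 1$, follows $\pi$ until about time $v$ and then leaves at speed $\sqrt L$. It therefore reads off $w(v)-vL\pm2\sqrt L\pi(v)$, with the sign given by the side on which it leaves. The same two processes can be read off the two sides of the Airy profile $\cL(\cdot,0;0,1)$. The Brownian Gibbs property makes these sides independent bridges.
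\end{Rem}

\begin{Rem}\label{rem:cond}
In \cite{LW}, conditioning on $G=L$ means conditioning on $|G-L|<\epsilon$ and letting $\epsilon\downarrow0$. Our bounds do not depend on the length of the window, so all our limit theorems hold with $\epsilon\downarrow0$ taken before $L\to\infty$. The inner limit of the expectation of a test function may be read as either $\limsup$ or $\liminf$. We do not need, and do not prove, that the two agree at fixed $L$.
\end{Rem}

\begin{Rem}
The error in Theorem \ref{thm:main}(a) is optimal up to the power of the logarithm. Take step data and $I=(L,\infty)$. The approximation at $(2\sqrt L,1)$ equals $-4L$, whereas Lemma \ref{lem:ineq}(a) gives $\PP_L(\HH(2\sqrt L,1)>-4L+m)\ge\PP(\chi>m)>0$ for each $m$. We do not claim that the rate in (b) is optimal.
\end{Rem}

\begin{Rem}
The first-order shape of the conditioned field is known from \cite{GH,DDV,DT}. The description of the conditioned Airy profile as a tent with Brownian sides is due to Ganguly and Hegde \cite{GH}, and we use both this idea and their correlation inequality. They also found the leading exponential order of the upper tail for a class of general initial data; see \cite{FV} for related bounds. For exponential last passage percolation, Baik, Cordaro and Tripathi \cite{BCT} proved an analogue of \eqref{eq:LW} and a two-point limit off the diagonal, and conjectured the fluctuations in the other regions. Theorem \ref{thm:main}(a) is the counterpart of that picture at the Gaussian scale. One-point laws in further regions were found in \cite{BT}, and the flat lattice model is studied in \cite{DS}. To our knowledge, no conditional fluctuation theorem for $\HH$ was available beyond step and flat data, and no functional one for any data.

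Fluctuations of order one or smaller lie below our error term. For step data they have been identified near $(0,1)$ in \cite{LZ}, after time $1$ in \cite{NZ}, and at the edge of the cone in \cite{LLY}. We do not recover those results. We also do not average over random initial conditions.
\end{Rem}

\subsection{Consequences for the directed landscape}

For $p=(x,s)$ and $q=(y,t)$ with $s<t$, let $d(p;q):=-(x-y)^2/(t-s)$. At equal times we set $d(p;q)=\cL(p;q)=0$ if $p=q$, and $-\infty$ otherwise. Write $\pi_t:=(\pi(t),t)$. The whole conditioned landscape is the deterministic metric $d$ with one path planted in it.

\begin{Thm}\label{thm:land}
In the setting of Theorem \ref{thm:main}, with $\PP_L$-probability at least $1-e^{-c\log^2L}$, for all $p=(x,s)$ and $q=(y,t)$ with $0\le s<t\le t_*$,
\[
\Big|\cL(p;q)-\max\Big\{d(p;q),\ \sup_{s\le u\le v\le t\wedge1}\big[d(p;\pi_u)+w(v)-w(u)+d(\pi_v;q)\big]\Big\}\Big|\le C\log^2L\,\log^2(e+|x|+|y|).
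\]
\end{Thm}

Metrics of this form appear, at the scale of large deviations, in the work of Das, Dauvergne and Vir\'ag \cite{DDV}.

For step data, $\pi$ is the geodesic from $(0,0)$ to $(0,1)$. Liu \cite{Liu} found the joint Gaussian limit of $(\pi(t),w(t))$ at one time; see \cite{LMT} for times near the endpoints and \cite{BG} for the transversal exponent on the lattice. Ganguly, Hegde and Zhang \cite{GHZ} proved that $2L^{1/4}\pi$ converges to a Brownian bridge given $G>L$. Liu and Wang conjectured the joint process limit of $(\pi,w)$ given $G=L$, the same limit for the argmax and the maximum of $\HH(\cdot,t)$, and the asymptotic agreement of the argmax with $\pi$. These are Conjectures 1.11, 1.8 and 1.10 in the arXiv version of \cite{LW}. All three hold, with the conditioning read as in Remark \ref{rem:cond}.

\begin{Cor}\label{cor:conj}
Take step data, and let $x^*(t)$ be any maximizer of $\HH(\cdot,t)$. With $\PP_L$-probability at least $1-e^{-c\log^2L}$,
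\[
\sqrt L\,|x^*(t)-\pi(t)|+|\HH(x^*(t),t)-w(t)|\le C\log^4L\quad\text{for all }t\in(0,1].
\]
Hence both $\big(2L^{1/4}\pi(t),L^{-1/4}(w(t)-tL)\big)$ and $\big(2L^{1/4}x^*(t),L^{-1/4}(\HH(x^*(t),t)-tL)\big)$ converge in law, uniformly in $t$, to a pair of independent standard Brownian bridges.
\end{Cor}

Section \ref{sec:prelim} collects the tools. Section \ref{sec:field} proves Theorems \ref{thm:main} and \ref{thm:land} and Corollary \ref{cor:conj}. Section \ref{sec:start} proves Theorem \ref{thm:start} and Corollary \ref{cor:LW}. No multi-time formula is used.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ may change from line to line and depend on $h,\kappa,t_*$, but never on $L$ or $I$. The same applies to $O(\cdot)$. We take $L$ large. Put $\cK:=\cL-d$, with $\cK(p;p)=0$, and $\Lambda(x,y):=\log^2(e+\max\{|x|,|y|\})$.

\subsection{Results quoted from the literature}

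\emph{The landscape} \cite{DOV}. The field $\cL$ is continuous, is independent over disjoint time intervals, and satisfies $\cL(p;q)=\max_z\{\cL(p;z,r)+\cL(z,r;q)\}$ for intermediate times $r$. Its law is invariant under translations, time reversal and $1{:}2{:}3$ scaling. For fixed $s<t$, the field $\cK(\cdot,s;\cdot,t)$ is stationary on $\R^2$. Geodesics exist between all pairs of points with $s<t$. By \cite[Corollary 10.7]{DOV}, there is a random variable $\mathfrak C$ such that, for all $x,y$ and $0\le s<t\le t_*$,
\begin{equation}\label{eq:shape}
|\cK(x,s;y,t)|\le\mathfrak C\min\{1,t-s\}^{1/4}\Lambda(x,y),\qquad\PP(\mathfrak C\ge m)\le Ce^{-cm^{3/2}}.
\end{equation}
The variables $\cL(0,0;0,1)$ and $2^{2/3}\sup_x\cL(0,0;x,1)$ have the GUE and GOE Tracy--Widom laws \cite{DOV,Joh}. As $a\to\infty$, by \cite{BBD},
\[
p_{\rm GUE}(a)\sim(8\pi a)^{-1}e^{-\frac43a^{3/2}},\qquad\log F_{\rm GOE}(-a)\sim-a^3/24.
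\]

\emph{The Airy line ensemble} \cite{PS,Joh,CH}. The process $\cA_1(y):=\cL(y,0;0,1)$ is the top curve of a parabolic Airy line ensemble $\cA_1>\cA_2>\cdots$, which we realize on the same space. Put $\cR_k(y):=\cA_k(y)+y^2$ and $\cR:=\cR_1$, so that $G=\sup(g+\cR)$. The ensemble $(\cR_k)$ is stationary and determinantal. For two locations at distance $D\ge0$, the kernel is
\[
K^+_D(a,b)=\int_0^\infty e^{-rD}\Ai(a+r)\Ai(b+r)\,\dd r
\]
when the row location is at least the column location. Otherwise it is
\begin{align*}
K_D^-(a,b)&=-\int_0^\infty e^{-rD}\Ai(a-r)\Ai(b-r)\,\dd r=\int_0^\infty e^{rD}\Ai(a+r)\Ai(b+r)\,\dd r-\mathsf k_D(a,b),\\
\mathsf k_D(a,b)&:=(4\pi D)^{-1/2}\exp\Big(-\frac{(a-b)^2}{4D}-\frac{D(a+b)}2+\frac{D^3}{12}\Big).
\end{align*}
The Brownian Gibbs property says that, given the rest of the ensemble, $\cA_1$ on a compact interval is a Brownian bridge of variance $2$ conditioned to stay above $\cA_2$. Moreover, for any increasing event $U$ of a curve on a compact interval,
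\begin{equation}\label{eq:BK}
\PP(\cA_2\in U\mid\cA_1)\le\PP(\cA_1\in U)\quad\text{almost surely}.
\end{equation}
This is Assumption (ii)(b) of \cite{GH}, which is verified there for this ensemble. It is stated there with $\cA_1$ observed on an arbitrary finite interval, which we let increase to $\R$.

On a compact set, the sum of a Brownian motion and an upper semicontinuous function $\not\equiv-\infty$ almost surely has a unique maximizer. Indeed, for rational $r<r'$, the maxima to the left of $r$ and to the right of $r'$, if finite, differ by a variable with a density. The same holds for $\cA_1$, whose increments are locally absolutely continuous with respect to Brownian motion \cite{CH}. Applying this at time $0$ and at all rational times shows that compactly supported data have an almost surely unique geodesic to $(0,1)$.

\emph{Lattice approximation} \cite[Theorems 1.7 and 1.8]{DV}. Rescaled passage times $\cL_n$ of last passage percolation with i.i.d.\ exponential weights can be coupled with $\cL$ so that the following holds almost surely. First, $\cL_n\to\cL$ uniformly on compact sets. Second, any sequence of rescaled lattice geodesics whose endpoints converge to $p,q$ with $s<t$ is precompact in the Hausdorff topology, and its limit points are geodesics of $\cL$ from $p$ to $q$.

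\subsection{Inequalities for joint distributions}

Part (b) below is what lets us condition on arbitrarily short windows. Related log-concavity results for Tracy--Widom laws and the Airy process appear in \cite{BKM}.

\begin{Lem}\label{lem:ineq}
\textup{(a)} Any two events, each a countable union or a countable intersection of events of the form $\{\cL(p;q)>a\}$ or $\{\cL(p;q)\ge a\}$, are nonnegatively correlated.

\textup{(b)} Let $\Phi$ be a deterministic $[-\infty,\infty)$-valued function of $(p;q)$, and let $F(a):=\PP(\sup(\Phi+\cL)\le a)$. Then $F$ is log-concave. If $a<b$, $\delta,\delta'>0$ and $F(a-\delta)>0$, then
\begin{equation}\label{eq:lc}
F(a)\,\frac{F(b+\delta')-F(b)}{\delta'}\le\frac{F(b)-F(a)}{b-a}\le\frac{-\log F(a-\delta)}\delta.
\end{equation}
\end{Lem}

\begin{proof}
(a) Lattice passage times are increasing functions of independent weights, so they are associated by Harris' inequality. Association is preserved under weak limits. Now take monotone limits of events.

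(b) By continuity of $\cL$, the supremum may be taken over a countable dense subset of the graph of $\Phi$. By a monotone limit, we may take this set finite. Then $\max(\Phi+\cL_n)$ is a convex function of finitely many weights with a log-concave joint density. Its distribution function is log-concave by Pr\'ekopa's theorem \cite{Pre}, and this passes to the limit. For \eqref{eq:lc}, compare slopes of the concave function $\psi=\log F$, using
\[
F(a)(\psi(b)-\psi(a))\le F(b)-F(a)\le\psi(b)-\psi(a).\qedhere
\]
\end{proof}

\subsection{Estimates for marginal distributions}

\begin{Lem}\label{lem:box}
\textup{(a)} The variable $Z_0:=\sup_{x,y\in[0,1]}\cK(x,0;y,1)$ satisfies, for $a\ge1$ and $\theta\ge0$,
\[
\PP(Z_0>a)\le Ca^2e^{-\frac43a^{3/2}},\qquad\EE e^{\theta Z_0}\le C(1+\theta)^7e^{\theta^3/12}.
\]

\textup{(b)} For fixed $R$, the variable $M:=\sup_{|y|\le R,\,x\in\R}\cL(y,0;x,\frac12)$ satisfies, for $r\ge0$,
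\[
\PP(M>r)\le Ce^{-r},\qquad\PP(M\le-r)\ge e^{-C(1+r)^8}.
\]
\end{Lem}

\begin{proof}
(a) Let $a$ be large, $\epsilon=1/a$ and $s=\epsilon^{3/2}$. By scaling, with probability at least $1/2$ both $\cL(0,-s;\cdot,0)$ and $\cL(\cdot,1;0,1+s)$ exceed $-Ca^{-1/2}$ on $[0,\epsilon]$. This event is independent of the landscape during $[0,1]$. Hence
\[
\tfrac12\PP\Big(\sup_{x,y\in[0,\epsilon]}\cK(x,0;y,1)>a\Big)\le\PP\big(\cL(0,-s;0,1+s)>a-Ca^{-1/2}\big)\le Ce^{-\frac43a^{3/2}}.
\]
A union bound over $\lceil a\rceil^2$ squares gives the tail bound. For the moment bound, note that $\theta a-\frac43a^{3/2}$ is at most $\theta^3/12$ for all $a\ge0$, and at most $-\frac13a^{3/2}$ for $a\ge\theta^2$.

(b) By \eqref{eq:shape}, $M\le C(1+\mathfrak C)\log^2(2+\mathfrak C)$, which gives the first bound. For the second, let $r$ be large, $\epsilon=r^{-5}$ and $s=\epsilon^{3/2}$. We have
\[
V:=\sup_{y\in[0,\epsilon],\,x\in\R}\cL(y,0;x,\tfrac12)\le\sup_x\cL(0,-s;x,\tfrac12)-\min_{y\in[0,\epsilon]}\cL(0,-s;y,0).
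\]
The GOE lower tail, scaling and \eqref{eq:shape} give $\PP(V\le-r)\ge e^{-Cr^3}-Ce^{-cr^{15/4}}\ge e^{-C'r^3}$. Cover $[-R,R]$ by $O(r^5)$ intervals of length $\epsilon$, and apply Lemma \ref{lem:ineq}(a) to the complements of these events.
\end{proof}

Let $G^\circ$ and $\Gf$ be the suprema of $g+\cR$ over $\Sigma$ and over $\R\setminus\Sigma$. Thus $G=\max\{G^\circ,\Gf\}$.

\begin{Lem}\label{lem:tail}
If $h$ is admissible, then $g(y)\to-\infty$ as $|y|\to\infty$. With $\max g=0$, for large $a$,
\[
\PP(G>a)\ge ca^{-3/2}e^{-\frac43a^{3/2}},\quad\PP(G^\circ>a)\le Ca^2e^{-\frac43a^{3/2}},\quad\PP(\Gf>a)\le e^{-\frac43a^{3/2}-c\sqrt a}.
\]
\end{Lem}

\begin{proof}
For $k\ge0$, let $N(k)$ be the number of intervals $[j,j+1)$, $j\in\mathbb Z$, that meet $\{g\ge-k\}$. Fix a large $m$ with $\PP(G\le m)\ge1/2$, and put $b=m+k$. Take points $y_1,\dots,y_n\in\{g\ge-k\}$ at mutual distances at least $4\sqrt{b+1}$. Let $S$ count the pairs $(i,j)$ with $\cR_j(y_i)\in(b,b+1)$. Then $S\ge1$ forces $G>m$. Also $\EE S=n\varrho$, where
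\[
\varrho\ge\PP(b<\chi<b+1)\ge cb^{-3/2}e^{-\frac43b^{3/2}}.
\]
For $a\ge0$ and $r\in\R$, convexity gives $|\Ai(a+r)|\le Ce^{-\frac23(a+r)_+^{3/2}}\le Ce^{-\frac23a^{3/2}+|r|\sqrt a}$. So $|K_D^\pm|\le CD^{-1}e^{-\frac43b^{3/2}}$ on $(b,b+1)^2$ when $D\ge4\sqrt{b+1}$. The count at one location has variance at most $\varrho$. The counts at two locations have covariance $-\iint K_D^+K_D^-$. Summing $D^{-2}$ over pairs gives
\[
{\rm Var}\,S\le n\varrho+Cne^{-\frac83b^{3/2}}\le2n\varrho.
\]
By Chebyshev's inequality, $\frac12\le\PP(S=0)\le2/(n\varrho)$. Hence $N(k)\le C\sqrt b/\varrho$, and for some constant $m'>0$,
\[
N(k+1)\le\exp\big(\tfrac43(k+m')^{3/2}\big)\quad\text{for all }k\ge0.
\]
In particular $g\to-\infty$. The first bound of the lemma follows by evaluating $g+\cR$ at a maximizer of $g$. The second follows from Lemma \ref{lem:box}(a). For the third, let $\psi(k)=(a+k)^{3/2}-(k+m')^{3/2}$. Then
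\[
\PP(\Gf>a)\le\sum_{k\ge1}N(k+1)\,\PP(Z_0>a+k)\le C\sum_{k\ge1}(a+k)^2e^{-\frac43\psi(k)}.
\]
For $a\ge3m'$ we have $\psi'(k)\ge a/(2\sqrt{a+k})$. So $\psi(k)\ge a^{3/2}-C+\frac13\sqrt{ak}$ for $k\ge1$, and the bound follows.
\end{proof}

\section{Proof of the strong approximation}\label{sec:field}

Put
\[
\lambda:=\sqrt L,\qquad\ell:=\log L,\qquad\fe:=e^{-\frac43L^{3/2}},
\]
and fix an integer $R\ge1$ with $\Sigma\subset[-R,R]$. An event is \emph{negligible} if its $\PP_L$-probability is at most $e^{-c\ell^2}$. Its complement holds \emph{with overwhelming probability}, abbreviated w.o.p.

Let $h^\circ$ equal $h$ on $\Sigma$ and $-\infty$ elsewhere. We show in Section \ref{sec:aux} that w.o.p.\ $G^\circ>\Gf$. On this event, the geodesic for $h$ is the unique geodesic for $h^\circ$, and its height is the same for both initial conditions. In the proofs, $\pi,Y,w$ therefore refer to $h^\circ$. Then $|Y|\le R$, $w(0)=h(Y)=O(1)$, $w(1)=G^\circ$ and $w(v)-w(u)=\cL(\pi_u;\pi_v)$. Define
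\[
\xi(t):=\pi(t)-(1-t)Y,\qquad X_1(t):=w(t)-tL-2\lambda\xi(t),\qquad X_2(t):=w(t)-tL+2\lambda\xi(t).
\]
Call a pair $(p;q)=(x,s;y,t)$ \emph{free} if
\[
\cL(p;\pi_r)+\cL(\pi_r;q)<\cL(p;q)\quad\text{for all }r\in(s,t)\cap[0,1].
\]
Geodesics joining a free pair can meet $\pi$ only at their endpoints. All times below lie in $[0,t_*]$.

Theorems \ref{thm:main} and \ref{thm:land} are immediate from the following four lemmas.

\begin{Lem}\label{lem:1}
W.o.p., $\cK(p;q)\ge-3\ell^2\Lambda(x,y)$ for all pairs, and $\cK(p;q)\le\ell^2\Lambda(x,y)$ for all free pairs.
\end{Lem}

\begin{Lem}\label{lem:2}
W.o.p., $|G^\circ-L|\le1$ and, for all $0\le u<v\le1$ and $i=1,2$,
\begin{equation}\label{eq:mod}
|X_i(v)-X_i(u)|\le C\ell^2\big(1+\sqrt{\lambda(v-u)}\big),\qquad(\xi(v)-\xi(u))^2\le C\ell^2(v-u).
\end{equation}
\end{Lem}

\begin{Lem}\label{lem:3}
Suppose that $G^\circ>\Gf$ and that the conclusions of Lemmas \ref{lem:1} and \ref{lem:2} hold. Then the bound in Theorem \ref{thm:land} holds. So does the bound in Theorem \ref{thm:main}\textup{(a)}, with $X_i$ in place of $\sqrt2L^{1/4}\BB_i$ in \eqref{eq:T}. Moreover, for all $u\in[0,1]$,
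\begin{equation}\label{eq:tent}
\begin{aligned}
\cR(Y+\lambda u)&=L(1-u)^2-X_1(u)+O(\ell^4),\\
\cR(Y-\lambda u)&=L(1-u)^2-X_2(u)+O(\ell^4).
\end{aligned}
\end{equation}
\end{Lem}

\begin{Lem}\label{lem:4}
There are bridges $\BB_1,\BB_2$, independent of each other and of $Y$, such that w.o.p.
\[
\sup_{[0,1]}|X_i-\sqrt2L^{1/4}\BB_i|\le C\ell^4,\qquad i=1,2.
\]
\end{Lem}

\subsection{Auxiliary estimates for the conditioning}\label{sec:aux}

Let $|I|$ be the length of $I$ if $I$ is a window, and put $|I|=1$ if $I=(L,\infty)$. Let $a_0:=L-2/L$. We have
\begin{equation}\label{eq:I}
\PP(G\in I)\ge L^{-C}|I|\fe,\qquad\PP(G^\circ\in\overline I)\le L^C|I|\fe,\qquad\PP(\Gf\in I)\le e^{-c\lambda}|I|\fe.
\end{equation}
For $I=(L,\infty)$ this is Lemma \ref{lem:tail}. For $I=(a,b)$, combine that lemma with \eqref{eq:lc}, taking $\delta'=1$ and $\delta=a-a_0\ge1/L$. It follows that $\PP_L(\Gf\ge G^\circ)\le e^{-c\lambda}$, that $|G^\circ-L|\le1$ w.o.p., and that
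\begin{equation}\label{eq:crit}
E\text{ is negligible whenever }\PP(E,\ G^\circ\in I)\le e^{-c\ell^2}|I|\fe.
\end{equation}

We refer to the time intervals $[0,\frac12]$ and $[\frac12,1]$ as the two \emph{halves}.

\begin{Lem}\label{lem:transfer}
Let $s\in\{0,\frac12\}$ and $\widetilde G=\sup_{x,y}\{\Phi(x,y)+\cL(x,s;y,s+\frac12)\}$, where $\Phi$ is determined by the landscape in the other half. If $\widetilde G\le G^\circ$ and $\PP(\widetilde G>a_0)\le e^{-c\ell^2}\fe$, then $\PP(\widetilde G\in I)\le e^{-c\ell^2/2}|I|\fe$.

In particular, an event $E$ determined by one half is negligible if $\PP(E,\ G^\circ>a_0)\le e^{-c\ell^2}\fe$.
\end{Lem}

\begin{proof}
Only windows need an argument. Let $F$ be the conditional distribution function of $\widetilde G$ given the other half. Lemma \ref{lem:ineq}(b) applies to $F$. We have $\widetilde G\le G^\circ\le R^2+M+M'$, where $M$ and $M'$ are copies of the variable in Lemma \ref{lem:box}(b), determined by $[s,s+\frac12]$ and by the other half respectively. Thus $F(a_0)\ge\exp(-C(1+M'_+)^8)$. For $0<f\le1$ we have $-\log f\le(1-f)(1-\log f)$. So \eqref{eq:lc} gives
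\[
\PP(\widetilde G\in I)\le CL|I|\,\EE\big[(1-F(a_0))(1+M'_+)^8\big]\le|I|\big(L^C\PP(\widetilde G>a_0)+e^{-L^2/2}\big),
\]
where we split the expectation according to whether $M'\le L^2$. For the last assertion, take $\widetilde G=G^\circ$ on $E$ and $\widetilde G=-\infty$ off $E$, and use \eqref{eq:crit}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:1}}

Let $E$ be the event that $\cK<-\ell^2\Lambda$ for some pair in a given half. By Lemma \ref{lem:ineq}(a) and \eqref{eq:shape},
\[
\PP(E,\ G^\circ>a_0)\le Ce^{-c\ell^3}\PP(G^\circ>a_0).
\]
So $E$ is negligible by Lemma \ref{lem:transfer}. The corresponding event for $[1,t_*]$ is independent of $G$, hence negligible too. Cutting the straight segment from $p$ to $q$ at times $\frac12$ and $1$ now gives the lower bound.

For the upper bound we use a standard lattice device: revealing the geodesic makes the other weights stochastically smaller. Let $G_n:=\sup_y\{h^\circ(y)+\cL_n(y,0;0,1)\}$. This is a maximum over finitely many lattice paths, and we let $\Gamma_n$ be the almost surely unique optimal one. Then $G_n\to G^\circ$. By upper semicontinuity of $h^\circ$ and uniqueness of $\pi$, the rescaled path $\Gamma_n$ converges to the graph of $\pi$.

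Let $Q_j$ be the compact set of pairs with $|x|,|y|\le j$ and $t-s\ge1/j$. Let $U_{n,j}$ be the event that some lattice path disjoint from $\Gamma_n$, with rescaled endpoints $(p;q)\in Q_j$, has rescaled weight above $d(p;q)+\ell^2\Lambda(x,y)$. Condition on $\Gamma_n$ and the weights on it, which determine $G_n$. The other weights are then i.i.d.\ conditioned on a decreasing event, and $U_{n,j}$ is increasing in them. Harris' inequality gives
\[
\PP(U_{n,j},\ G_n\in I)\le\PP\Big(\sup_{Q_j}\frac{\cL_n-d}\Lambda>\ell^2\Big)\,\PP(G_n\in I).
\]
By Fatou's lemma, the event $U:=\bigcup_j\liminf_nU_{n,j}$ satisfies
\[
\PP(U,\ G^\circ\in I)\le\PP(\mathfrak C\ge\ell^2)\,\PP(G^\circ\in\overline I).
\]
So $U$ is negligible by \eqref{eq:I} and \eqref{eq:crit}.

Suppose that a free pair $(p;q)$ has $\cK>\ell^2\Lambda$. We show that $U$ occurs. Choose $j$ with $|x|,|y|<j$ and $t-s>1/j$, and suppose that $U_{n,j}$ fails along a subsequence. Along a further subsequence, lattice geodesics $\gamma_n$ from $p$ to $q$ converge to a geodesic $\gamma$. Choose $s<s'<t'<t$ so close to $s,t$ that $(\gamma(s'),s';\gamma(t'),t')$ lies in the interior of $Q_j$ and still has $\cK>\ell^2\Lambda$. Since $(p;q)$ is free, the graph of $\gamma$ over $[s',t']$ is at positive distance from the graph of $\pi$. The corresponding part of $\gamma_n$ then witnesses $U_{n,j}$ for large $n$, a contradiction.\qed

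\subsection{Proof of Lemma \ref{lem:2}}

By \eqref{eq:shape} and Lemma \ref{lem:transfer}, w.o.p.
\begin{equation}\label{eq:crude}
|\cK(x,s;y,t)|\le L^2(t-s)^{1/4}\Lambda(x,y)\quad\text{for all pairs within one half.}
\end{equation}
Let $b=\max|\pi|$. Cutting $\pi$ at time $\frac12$ and at a time where $|\pi|=b$ gives $0\le G^\circ\le R^2+3L^2\log^2(e+b)-b^2$. Hence $b\le L^2$.

\emph{Times on a grid.} Take a uniform grid in $[0,1]$ that contains $\frac12$ and has mesh of order $L^{-12}$. Fix grid times $u<v$ in the same half, and put $\sigma=v-u$ and $\rho=1+\sqrt{\lambda\sigma}$. Consider triples $(y,x_1,x_2)\in\Sigma\times[-L^2,L^2]^2$, with $x_1=y$ if $u=0$ and $x_2=0$ if $v=1$. Call such a triple \emph{bad} if
\[
\frac{(x_2-x_1+y\sigma)^2}\sigma>\frac{2\ell^2}\lambda\qquad\text{or}\qquad|\cK(x_1,u;x_2,v)-\sigma L|>2\ell^2\rho.
\]
Let $\widetilde G$ be the supremum over bad triples of
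\begin{equation}\label{eq:triple}
h(y)+\cL(y,0;x_1,u)+\cL(x_1,u;x_2,v)+\cL(x_2,v;0,1).
\end{equation}
Badness depends only on the half containing $[u,v]$. By composition at time $\frac12$, the variable $\widetilde G\le G^\circ$ has the form required in Lemma \ref{lem:transfer}. Also $\widetilde G=G^\circ$ if $(Y,\pi(u),\pi(v))$ is bad.

Let $Z_1,Z_2,Z_3$ be the suprema of $\cK$ across the time intervals $[0,u]$, $[u,v]$, $[v,1]$, with both spatial arguments in $[-L^2,L^2]$. An interval of length zero contributes $0$. These variables are independent, and we let $Z$ be their sum. If $\sigma_i$ is the length of the $i$th interval, then scaling, stationarity and Lemma \ref{lem:box}(a) give
\begin{equation}\label{eq:mgf}
\EE e^{\theta Z_i}\le L^Ce^{\theta^3\sigma_i/12},\qquad0\le\theta\le3\lambda.
\end{equation}
Write $\Delta_1,\Delta_2,\Delta_3$ for the three spatial increments in \eqref{eq:triple}. Since $\sum\Delta_i=-y$, we have $\sum\Delta_i^2/\sigma_i=y^2+\sum(\Delta_i+y\sigma_i)^2/\sigma_i$. As $g\le0$, the quantity \eqref{eq:triple} is therefore at most
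\[
Z-\big[Z_2-\cK(x_1,u;x_2,v)\big]-\frac{(x_2-x_1+y\sigma)^2}\sigma.
\]
Both subtracted terms are nonnegative. So $\widetilde G>a_0$ implies
\[
Z>L+\ell^2/\lambda,\qquad\text{or}\qquad Z>a_0\ \text{ and }\ |Z_2-\sigma L|>\ell^2\rho.
\]
By \eqref{eq:mgf} with $\theta=2\lambda$, the first event has probability at most $L^Ce^{-2\ell^2}\fe$. The probability of the second is at most the sum over $\vartheta=\pm1/\rho$ of
\[
\EE\exp\big(2\lambda(Z-a_0)+\vartheta(Z_2-\sigma L)-\ell^2\big)\le L^C\fe\,\exp\Big(\frac{\sigma\lambda\vartheta^2}2+\frac{\sigma\vartheta^3}{12}-\ell^2\Big)\le L^Ce^{-\ell^2}\fe.
\]
Apply Lemma \ref{lem:transfer} and take a union bound over the $O(L^{24})$ pairs $u,v$. W.o.p., no triple $(Y,\pi(u),\pi(v))$ is bad. For such $u,v$ we get $(\xi(v)-\xi(u))^2\le2\ell^2\sigma/\lambda$. Then $d(\pi_u;\pi_v)=O(1)$, so $|w(v)-w(u)-\sigma L|\le C\ell^2\rho$. This gives \eqref{eq:mod} for these times.

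\emph{Other times.} Let $u<v$ lie in one grid cell. By \eqref{eq:crude}, $|\cK|\le1$ between any two points of $\pi$ in the cell. So every increment of $w$ in the cell is at most $1$. The increment over the whole cell is at least $-C\ell^2$, hence $|w(v)-w(u)|\le C\ell^2$. It follows that
\[
\frac{(\pi(v)-\pi(u))^2}{v-u}=\cK(\pi_u;\pi_v)-(w(v)-w(u))\le C\ell^2.
\]
This gives \eqref{eq:mod} within a cell. Any interval splits into at most four pieces of the two kinds treated.\qed

\subsection{Proof of Lemma \ref{lem:3}}

Since $\xi(0)=\xi(1)=0$, \eqref{eq:mod} gives $|\xi|\le1$. Also $X_i(0),X_i(1)=O(1)$. We use repeatedly that
\begin{equation}\label{eq:elem}
C\ell^2(1+\sqrt r)-cr^2\le C'\ell^4\qquad\text{for all }r\ge0.
\end{equation}

\emph{The landscape.} The lower bound in Theorem \ref{thm:land} follows from Lemma \ref{lem:1} and the reverse triangle inequality. For the upper bound, let $\mathcal T$ be the set of $r\in[s,t]\cap[0,1]$ with $\cL(p;\pi_r)+\cL(\pi_r;q)=\cL(p;q)$. By \eqref{eq:shape}, $\cL$ is upper semicontinuous up to equal times, so $\mathcal T$ is closed. If $\mathcal T$ is empty, the pair is free and Lemma \ref{lem:1} applies. Otherwise let $v=\max\mathcal T$. Either $\pi_v=q$ or the pair $(\pi_v;q)$ is free, since a time violating freeness would be a larger element of $\mathcal T$. Apply the same argument to $(p;\pi_v)$, with the smallest time $u$ in place of the largest. This yields
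\begin{equation}\label{eq:dec}
\cL(p;q)=\cL(p;\pi_u)+w(v)-w(u)+\cL(\pi_v;q),
\end{equation}
where each outer pair is free or consists of two equal points. Lemma \ref{lem:1} now gives Theorem \ref{thm:land}.

\emph{Reduction for the height function.} Let
\[
S(x,t):=\sup_{0\le v\le t\wedge1}\{w(v)+d(\pi_v;x,t)\},\qquad\varphi(y):=h(y)-(x-y)^2/t.
\]
By Lemma \ref{lem:1}, $\HH(x,t)\ge S(x,t)-C\ell^2\Lambda(x,0)$ and $\HH(x,t)\ge\sup_y\{\varphi(y)-3\ell^2\Lambda(x,y)\}$. Conversely, if $(y,0;x,t)$ is free, then $h(y)+\cL(y,0;x,t)\le\varphi(y)+\ell^2\Lambda(x,y)$. If it is not free, take $v$ as above and use $h(y)+\cL(y,0;\pi_v)\le w(v)$. This gives $h(y)+\cL(y,0;x,t)\le S(x,t)+C\ell^2\Lambda(x,0)$.

Put $N=(L+|x|)/(1-\kappa t)$, and let $y_0$ maximize $g$. For $|y|\ge N^2$,
\[
t(\varphi(y)-\varphi(y_0))\le C+(|x|+R)^2+2|x||y|-(1-\kappa t)y^2\le-L|y|.
\]
Such $y$ do not affect the supremum of $\varphi$ or of $\varphi+\ell^2\Lambda$. Therefore
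\begin{equation}\label{eq:HS}
\HH(x,t)=\max\{\hh_t(x),S(x,t)\}+O(\log^4N).
\end{equation}

\emph{Evaluation of $S$.} Let $z=x-(1-t)Y$ and $v_*=t-|z|/\lambda$. Since $x-\pi(v)=z-\xi(v)-Y(t-v)$,
\[
w(v)+d(\pi_v;x,t)=2Yz+\Psi(v)+O(1),\qquad\Psi(v):=w(v)-\frac{(z-\xi(v))^2}{t-v}.
\]
Suppose first that $0\le v_*\le1$. Completing the square gives
\begin{equation}\label{eq:square}
\Psi(v)=tL+f(v)-\frac{\big(|z-\xi(v)|-\lambda(t-v)\big)^2}{t-v},\qquad f(v):=\min\{X_1(v)+2\lambda z,\ X_2(v)-2\lambda z\}.
\end{equation}
With $r=\lambda|v-v_*|$, the fraction is at least $(r-1)_+^2/t_*$, and $|f(v)-f(v_*)|\le C\ell^2(1+\sqrt r)$. The function $|z-\xi(v)|-\lambda(t-v)$ is nonpositive at $v=0$ and nonnegative at $v=t\wedge1$. So the fraction vanishes at some $v$, and there $r\le1$. By \eqref{eq:elem},
\[
S(x,t)=tL+2Yz+f(v_*)+O(\ell^4).
\]

Suppose next that $v_*\notin[0,1]$. Let $v_0\in\{0,1\}$ be the endpoint nearest to $v_*$, and put $k=z/(t-v_0)$ and $r=\lambda|v-v_0|$. Then $|k|>\lambda$ if $v_0=0$, and $|k|<\lambda$ if $v_0=1$. In both cases
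\[
\Psi(v)-\Psi(v_0)=\big[w(v)-w(v_0)-(v-v_0)L+2k\xi(v)\big]-|k^2-L|\,|v-v_0|-\frac{(k(v-v_0)-\xi(v))^2}{t-v}.
\]
If $|k|\le2\lambda$, the bracket is at most $C\ell^2(1+\sqrt r)$. The two subtracted terms add up to at least $cr^2-1$: use the first when $|k|\le\lambda/2$ and the second otherwise. If $|k|>2\lambda$, then $v_0=0$, and the second bound in \eqref{eq:mod} gives $2k\xi(v)\le k^2v/4+C\ell^2$. Here $(k^2-L)v-k^2v/4\ge r^2$. In each case \eqref{eq:elem} shows that $\Psi(v)\le\Psi(v_0)+C\ell^4$. Hence
\[
S(x,t)=w(v_0)+d(\pi_{v_0};x,t)+O(\ell^4).
\]
This is at most $\hh_t(x)+C\ell^4$ if $v_0=0$, and equals $L-x^2/(t-1)+O(\ell^4)$ if $v_0=1$. With \eqref{eq:HS}, this proves the claim about $\HH$.

\emph{The Airy profile.} Let $y=Y+z$ with $|z|\le\lambda$. For $q=(0,1)$ we have $v=1$ in \eqref{eq:dec}, so
\[
\cA_1(y)=\sup_{0\le u\le1}\{d(y,0;\pi_u)+G^\circ-w(u)\}+O(\ell^4).
\]
As in \eqref{eq:square}, the expression in braces equals
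\[
L-2Yz+\min\{-X_1(u)-2\lambda z,\ -X_2(u)+2\lambda z\}-\frac{(|z-\xi(u)|-\lambda u)^2}u+O(1).
\]
By the argument following \eqref{eq:square}, the supremum is obtained, up to $O(\ell^4)$, by putting $u=|z|/\lambda$ in the minimum and dropping the fraction. For $z\ge1\ge|\xi|$, the minimum is its first entry. For $0\le z\le1$, it differs from its first entry by $O(\ell^2)$, since then $X_i(|z|/\lambda)=O(\ell^2)$. The case $z\le0$ is symmetric. Adding $y^2=z^2+2Yz+O(1)$ gives \eqref{eq:tent}.\qed

\subsection{Proof of Lemma \ref{lem:4}}

Let $J_+=[R+1,\lambda-\ell^3]$ and $J_-=-J_+$, and let $D$ be their length. Write points of $J_\pm$ as $y=\pm(R+1+Dr)$ with $r\in[0,1]$. Define $\beta_\pm$ by requiring that $\sqrt{2D}\beta_\pm(r)$ be the difference between $\cA_1(y)$ and the linear interpolation of $\cA_1$ between the endpoints of $J_\pm$.

Let $\mathbb Q$ be the law of two independent standard Brownian bridges. Let $\mathcal B$ be the set of pairs of functions that both satisfy
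\[
|\beta(r)-\beta(r')|\le\ell\big(\sqrt{|r-r'|}+\lambda^{-1/2}\big)\quad\text{for all }r,r'\in[0,1].
\]
A union bound on a grid of mesh of order $1/\lambda$ gives $\mathbb Q(\mathcal B^c)\le e^{-c\ell^2}$.

Let $\mathcal G$ be generated by the curves $\cA_k$, $k\ge2$, and by $\cA_1$ outside the interiors of $J_\pm$. Both $Y$ and $G^\circ$ are $\mathcal G$-measurable. Let $\Omega_0\in\mathcal G$ be the event that:
\begin{itemize}
\item $G^\circ\in I$, and $g+\cR\le G^\circ$ outside the interiors of $J_\pm$;
\item $\cR_2\le\ell^2$ on $[-\lambda,\lambda]$;
\item $|\cR(y)-(\lambda-|y-Y|)^2|\le C\ell^4$ at the four endpoints of $J_\pm$.
\end{itemize}
The first condition holds w.o.p.\ by Section \ref{sec:aux}. The second does by \eqref{eq:BK} and Lemma \ref{lem:box}(a), because $G$ is a function of $\cA_1$. The third does by \eqref{eq:tent}, because \eqref{eq:mod} gives $X_i=O(\ell^{7/2})$ within distance $C\ell^3/\lambda$ of $0$ and $1$.

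The function $(\lambda-|y-Y|)^2-y^2$ is affine on each of $J_\pm$. So on $\Omega_0$,
\begin{equation}\label{eq:beta}
\cR(y)=\rho^2+\sqrt{2D}\beta_\pm(r)+O(\ell^4),\qquad\rho:=\lambda-|y-Y|\in[\ell^3/2,\lambda-1],\quad y\in J_\pm.
\end{equation}
If $(\beta_+,\beta_-)\in\mathcal B$, the middle term is $O(\ell\sqrt\rho)$, and so $\ell^2<\cR<L-1$ on $J_\pm$. Thus, on $\Omega_0$, every choice of $(\beta_+,\beta_-)$ in $\mathcal B$ keeps $\cA_1$ above $\cA_2$ and gives $G=G^\circ\in I$.

By the Gibbs property, on $\Omega_0$ the $\PP_L$-conditional law of $(\beta_+,\beta_-)$ given $\mathcal G$ is therefore $\mathbb Q$ conditioned on a set that contains $\mathcal B$. It is within $\mathbb Q(\mathcal B^c)$ of $\mathbb Q$ in total variation. Hence the law of $(Y,\beta_+,\beta_-)$ is within $e^{-c\ell^2}$ of the product of the law of $Y$ and $\mathbb Q$. This stays true if $Y$ is changed on a negligible event, so it also holds for $Y$ as defined in the introduction. A maximal coupling of the conditional laws given $Y$ provides a pair $(\BB_1,\BB_2)$ with law $\mathbb Q$, independent of $Y$, that equals $(-\beta_+,-\beta_-)$ w.o.p. In particular $(\beta_+,\beta_-)\in\mathcal B$ w.o.p.

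If $y=Y+\lambda u\in J_+$, then $|r-u|\le C\ell^3/\lambda$. Comparing \eqref{eq:beta} with \eqref{eq:tent} gives
\[
X_1(u)=-\sqrt{2D}\beta_+(r)+O(\ell^4)=\sqrt{2\lambda}\,\BB_1(u)+O(\ell^4).
\]
All other $u\in[0,1]$ are within $C\ell^3/\lambda$ of $0$ or $1$, where $X_1$ and $\sqrt{2\lambda}\,\BB_1$ are both $O(\ell^4)$. The same argument on $J_-$ treats $X_2$.\qed

\subsection{Proof of Corollary \ref{cor:conj}}

Here $Y=0$, $\kappa=0$ and $\hh_t(x)=-x^2/t$. Let $t\le1$ and $|x|\le\lambda t$. The function $f$ in \eqref{eq:square} satisfies $tL+f(t)=w(t)-2\lambda|x-\pi(t)|$ and $f(v_*)\le f(t)+C\ell^2(1+\sqrt{|x|})$. Since $|\pi|\le1$, Lemma \ref{lem:3} gives, for every $x\in\R$,
\[
\HH(x,t)\le C\ell^4+\max\{w(t)-\lambda|x-\pi(t)|,\ -x^2/(2t)\}.
\]
By \eqref{eq:mod}, $\HH(\pi(t),t)=w(t)\ge tL/2-C\ell^2$. So $0\le\HH(x^*(t),t)-w(t)\le C\ell^4$. Moreover, either $\lambda|x^*(t)-\pi(t)|\le C\ell^4$, or $tL+x^*(t)^2/t\le C\ell^4$. In the latter case $\lambda|x^*(t)|\le C\ell^4$, and $\lambda|\pi(t)|\le C\ell^2$ by \eqref{eq:mod}. This proves the estimate. The limits follow from Theorem \ref{thm:main}(b), since $(\BB_2\mp\BB_1)/\sqrt2$ are independent standard bridges.\qed

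\section{Proof for the law of the starting point}\label{sec:start}

We keep the notation of Section \ref{sec:field}. The argument is a version of Pickands' double-sum method \cite{Pic}.

Let $\mu$ be the $\sigma$-finite law of $\phi=b+W$, where $b$ is independent of $W$ and has the measure $e^{-2\lambda b}\dd b$. Up to scaling, this is the exponent measure of the Brown--Resnick process \cite{BR}. By the Cameron--Martin formula, the restriction of $\mu$ to an interval $[y_1,y_2]\ni0$ has density
\begin{equation}\label{eq:mu}
\exp\big(-L(y_2-y_1)-\lambda\phi(y_1)-\lambda\phi(y_2)\big)
\end{equation}
with respect to Brownian motion of variance $2$ started from Lebesgue measure. Integrating out one end shows that \eqref{eq:mu} holds on every interval. So $\mu$ is translation invariant.

Put $\omega(I):=\int_Ie^{-2\lambda(a-L)}\dd a$. Integrating over $b$ gives
\begin{equation}\label{eq:nu}
\mu\Big(L+\max_\Sigma(g+\phi)\in I,\ \argmax_\Sigma(g+\phi)\in A\Big)=\omega(I)\nu_L(A).
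\end{equation}
Note that $\nu_L(\R)\ge\EE e^{2\lambda W(y_0)}=1$, where $y_0$ maximizes $g$. Also $\PP(\chi\in I)\sim p_{\rm GUE}(L)\omega(I)$.

\subsection{Auxiliary estimate for the Airy process}

\begin{Lem}\label{lem:local}
Let $J$ be a closed interval of length $D\in[L^{-2/5},3L^{-2/5}]$. Uniformly over Borel sets $E\subset\{\phi\in C(J):\|\phi\|_\infty\le L^{1/5}\}$,
\[
\PP(\cR|_J-L\in E)=(1+o(1))\,p_{\rm GUE}(L)\,\mu(\phi|_J\in E).
\]
\end{Lem}

\begin{proof}
Take $J=[0,D]$ and $|a-L|,|b-L|\le L^{1/5}$. The density of $(\cR(0),\cR(D))$ at $(a,b)$ is at most the two-point correlation function. The difference is at most the integral of the three-point functions having an additional point above $a$ at location $0$, or above $b$ at location $D$.

For arguments $a',b'\ge L/2$, each kernel entry is $O(e^{-\frac23(a'^{3/2}+b'^{3/2})})$, apart from the term $\mathsf k_D\le L$ in $K^-_D$. In each $3\times3$ determinant, $\mathsf k_D$ occurs in a single row or a single column. So every product in the expansion has at least two factors of the first kind, and these involve all three variables. The three-point integrals are therefore $O(e^{-2L^{3/2}})$. Expanding the $2\times2$ determinant in the same way, the density equals
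\[
\mathsf k_D(a,b)K_D^+(a,b)+O(e^{-2L^{3/2}}).
\]
The asymptotics of $\Ai$ give
\[
K_D^+(a,b)\sim\frac{\Ai(a)\Ai(b)}{2\lambda}\sim\frac{\fe}{8\pi L}e^{-\lambda(a-L)-\lambda(b-L)},\qquad\mathsf k_D(a,b)\sim\frac{e^{-(a-b)^2/(4D)}}{\sqrt{4\pi D}}e^{-LD}.
\]
The product is at least $\fe\,e^{-CL^{4/5}}$, so it dominates the error. It is asymptotic to $p_{\rm GUE}(L)$ times the $\mu$-density of the two endpoint values, by \eqref{eq:mu}.

Let $V=\{\max_J\cR_2\le L/2\}$. By \eqref{eq:BK}, $\PP(V\mid\cA_1)\ge1-o(1)$ uniformly. Given $\cA_2$ and the endpoint values, on $V$, the Gibbs property conditions $\cA_1$ on an event that has probability $1-o(1)$ and contains $\{\|\cR|_J-L\|_\infty\le L^{1/5}\}$. So, up to a factor $1+o(1)$, we may treat $\cR$ minus its linear interpolation as a free bridge of variance $2$ plus $y(y-D)$. The Cameron--Martin density of this shift at a path $\beta$ is $\exp(-\int_0^D\beta+O(D^3))$. This is $1+o(1)$ on $E$, since $DL^{1/5}\to0$. Under $\mu$ the path between the endpoints is a free bridge, and the lemma follows.
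\end{proof}

\subsection{Proof of Theorem \ref{thm:start}}

By Lemma \ref{lem:tail}, we may replace $(L,\infty)$ by $(L,L+1)$. Partition $[-R,R]$ into $2R\lceil L\rceil$ cells $\Delta$ of equal length, and let $J_\Delta$ be the closed $L^{-2/5}$-neighborhood of $\Delta$. For an interval $I'\subset(L-1/L,L+1)$, let $E_\Delta(I',A)$ be the set of $\phi\in C(J_\Delta)$ such that:
\begin{itemize}
\item $\|\phi\|_\infty\le L^{1/5}$;
\item the maximum of $L+g+\phi$ over $\Sigma\cap J_\Delta$ lies in $I'$, and is attained at a single point, which belongs to $A\cap\Delta$.
\end{itemize}
We claim that, uniformly in $I'$ and $A$,
\begin{equation}\label{eq:sum}
\sum_\Delta\mu\big(E_\Delta(I',A)\big)=\omega(I')\big(\nu_L(A)+o(1)\big).
\end{equation}
Fix a cell that meets $\Sigma$ and a point $z\in\Delta$. By translation invariance, write $\phi=b+W(\cdot-z)$. Let $\mathcal W$ be the event that $\sqrt2|B(y)|\le1+\lambda|y|$ for all $y$. Its complement has probability at most $4e^{-\lambda}$. On $\mathcal W$, the function $W(\cdot-z)$ is at most $1$ everywhere, at least $-2$ on $\Delta$, less than $-4$ outside $J_\Delta$, and $O(L^{1/10})$ on $J_\Delta$. Since $-1\le g\le0$ on $\Sigma$, on $\mathcal W$ the event $E_\Delta(I',A)$ coincides, up to a null set, with the event in \eqref{eq:nu} for $I'$ and $A\cap\Delta$. Off $\mathcal W$, each of these two events has $\mu$-measure at most
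\[
\omega(I')\,\EE\Big[\exp\Big(2\lambda\sup_{|y|\le1/L}W(y)\Big);\mathcal W^c\Big]\le C\omega(I')e^{-\lambda/2},
\]
by scaling and the Cauchy--Schwarz inequality. Summing over cells proves \eqref{eq:sum}.

\emph{Upper bound.} By \eqref{eq:tent} and \eqref{eq:mod}, w.o.p.
\begin{equation}\label{eq:peak}
\cR(y)=(\lambda-|y-Y|)^2+O(\ell^4)\qquad\text{for }|y-Y|\le2R+3.
\end{equation}
So w.o.p., $Y\in A$ implies that $\cR-L$ belongs to $E_\Delta(I,A)$ for the cell containing $Y$. Lemma \ref{lem:local} and \eqref{eq:sum} give, uniformly in $A$,
\begin{equation}\label{eq:up}
\PP(G\in I,\ Y\in A)\le(1+o(1))\,p_{\rm GUE}(L)\omega(I)\big(\nu_L(A)+o(1)\big)+o(1)\PP(G\in I).
\end{equation}

\emph{Lower bound.} Let $L'=L-1/L$. Let $U$ be the event that $\Gf>L'$, or that $\cR>L'$ at two points of $[-R,R]$ at distance at least $L^{-2/5}$. Apply \eqref{eq:peak} to the initial condition equal to $y^2$ on $[-R,R]$ and $-\infty$ elsewhere, with the conditioning set $(L',\infty)$. It shows that, w.o.p.\ under that conditioning, the points of $[-R,R]$ with $\cR>L'$ lie within $C\ell^4/\lambda$ of each other. Together with Lemma \ref{lem:tail}, this gives $\PP(U)\le e^{-c\ell^2}\fe$.

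Off $U$, if $\cR-L\in E_\Delta(I',\R)$, then the maximizer in $\Delta$ is the unique global maximizer of $g+\cR$. So this happens for at most one cell, and it implies $G\in I'$. For $I'$ of length at least $1/L$, Lemma \ref{lem:local} and \eqref{eq:sum} now give
\begin{equation}\label{eq:low}
\PP(G\in I')\ge\sum_\Delta\PP\big(\cR-L\in E_\Delta(I',\R)\big)-CL\,\PP(U)\ge(1-o(1))\,p_{\rm GUE}(L)\omega(I')\nu_L(\R).
\end{equation}
This covers $I=(L,L+1)$. For a window $I=(a,b)$, apply \eqref{eq:low} to $I'=(b,b+1/L)$. The first inequality in \eqref{eq:lc} gives $\PP(G\in I)\ge(1-o(1))L|I|\,\PP(G\in I')$. Since $\omega(I')\sim1/L$ and $\omega(I)\sim|I|$, the final bound in \eqref{eq:low} holds for $I$ as well.

With \eqref{eq:up} for $A=\R$, this proves the asymptotics of $\PP(G\in I)$. Dividing \eqref{eq:up} by this probability gives $\PP_L(Y\in A)\le\nu_L(A)/\nu_L(\R)+o(1)$ uniformly in $A$. This is the claimed convergence in total variation.\qed

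\subsection{Proof of Corollary \ref{cor:LW}}

On compact subsets of the stated domains, the unscaled point $(x,\tau)$ is bounded, and both $\tau$ and $1-\kappa\tau$ are bounded away from zero. There $\hh_\tau(x)=O(1)$ and $\TT(x,\tau)\sim\tau L$. Theorem \ref{thm:main}(a) and uniform continuity of the bridges give (a). They also give (b), once we show that $\sqrt2L^{1/4}(Y-y_0)$ converges in law to $\zeta$.

Let $\Delta=[z,z+1/L)$ with $z\in y_0+L^{-1}\mathbb Z$. Put $\widetilde g(x)=\lambda g(z+x/L)$ when $z+x/L\in\Sigma$, and $\widetilde g(x)=-\infty$ otherwise. Put $W_1(x)=\sqrt2B(x)-2|x|$. By \eqref{eq:nu}, translation invariance and scaling,
\[
\nu_L(\Delta)=\EE\big[e^{2\max(\widetilde g+W_1)};\ \argmax(\widetilde g+W_1)\in[0,1)\big]\le C\exp\Big(2\lambda\sup_{\Delta\cap\Sigma}g\Big).
\]
Suppose that $L^{1/4}(z-y_0)\to r$ with $\pm r>0$. If $\alpha_\pm=\infty$, the bound shows that $\nu_L(\Delta)\to0$. Otherwise $\widetilde g\to-\alpha_\pm r^2$ locally uniformly. Since $\widetilde g\le0$ and $W_1$ tends to $-\infty$, dominated convergence gives
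\[
\nu_L(\Delta)\to c_0e^{-2\alpha_\pm r^2},\qquad c_0:=\EE\big[e^{2\max W_1};\ \argmax W_1\in[0,1)\big]\in(0,\infty).
\]
The hypothesis also gives $g(y)\le-c(y-y_0)^2$ on $\Sigma$. So $\nu_L(\Delta)\le C\exp(-c\lambda(z-y_0)^2)$ for all cells. By Theorem \ref{thm:start} and dominated convergence, $L^{1/4}(Y-y_0)$ converges in law to the density proportional to $e^{-2\alpha_\pm r^2}$ on $\{\pm r>0\}$. This is the law of $\zeta/\sqrt2$.\qed

\end{document}
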